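\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}{Definition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\vep}{\varepsilon}
\newcommand{\sla}[1]{{#1}\!\!\!/}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Dimensionally regularized electrodynamics\\ has no Borel transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Renormalization in dimension $d=4-\vep$ amounts to a substitution of formal power series. We determine the growth of these series in quantum electrodynamics, with a photon mass as infrared regulator and with all graphs included. For every $d$ with $\re d<4$ outside a set of capacity zero, the series relating the bare and the physical charge has coefficients of size $(n!)^3$, up to geometric factors. Its Borel transform therefore has radius of convergence zero, and no mass-independent subtraction scheme removes this growth. In dimensions $2$ and $3$ the same coefficients are at most $C^n n!$. The proof combines a bound that is locally uniform in $d$ with a closed formula, valid to all orders, in dimension $-2$.
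\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Dyson \cite{Dyson49} showed that the bare and renormalized Green's functions of quantum electrodynamics (QED) differ by a rescaling and a change of parameters. Connes and Kreimer \cite{CK} traced this change back to a Birkhoff decomposition in a group of characters. Ebrahimi-Fard and Patras \cite{EFP,EFP2} extended the decomposition to schemes without the Rota--Baxter property, and wrote the bare coupling constant as an infinite composition of formal diffeomorphisms. In dimensional regularization (DR), all these operations are performed in a complex dimension $d=4-\vep$, before $\vep$ is sent to zero.

The natural next question is whether the series involved can be summed. It is tied to the search for a meaning of complex dimension beyond single graphs \cite{CM,RW}. Convergence is not expected \cite{Dyson52}, and the accepted substitute is Borel summation. Its first requirement is a bound $C^nn!$ on the $n$th coefficient. In four dimensions, bounds of this type were proved for $\phi^4$ theory in \cite{dCR} and for QED in \cite{FHRW}. The two known sources of divergence in QED, instantons \cite{IPZ} and renormalons \cite{Lautrup}, both respect it. Recent work accordingly asks where the singularities of the Borel transform lie \cite{DM,BP}, its existence being taken for granted.

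We show that for dimensionally regularized QED this first requirement fails. Let $\Pi_n(d)$ be the $n$-loop vacuum polarization at zero momentum. These are the coefficients of the series relating the bare and the physical charge. Our main result, Theorem~\ref{thm:main}, states that
$$
 0<\limsup_{n\to\infty}\Big(\frac{|\Pi_n(d)|}{(n!)^3}\Big)^{1/n}<\infty
$$
for all $d$ with $\re d<4$ outside a set of capacity zero. In particular this holds in dimension $4-\vep$ for almost every $\vep>0$. The growth passes to the bare coupling constant. It also survives renormalization in every mass-independent scheme, minimal subtraction included (Corollary~\ref{cor:schemes}). Thus the decompositions of \cite{CK,EFP} cannot be made analytic, for this theory, by Borel summation at fixed $\vep$.

One factor $n!$ comes from the number of graphs. The other two come from Dirac traces. In integer dimension the Clifford algebra is finite dimensional, and a long trace reduces to exponentially many terms. In other dimensions it does not, which is the familiar origin of evanescent operators \cite{DG}; see \cite{HRR} for their scalar analogues. The difficulty is to exclude cancellations among factorially many terms of both signs. We do this by solving the theory exactly at $d=-2$, where the upper bound turns out to be attained, and then using analyticity in $d$.

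Several ingredients are borrowed. Grassmann coordinates realize negative even dimensions \cite{PS,DH}, and orthogonal algebras then turn into symplectic ones \cite{CvK}. Our dyadic estimate follows \cite{FMRS}. Passing from divergence at one parameter value to divergence outside a polar set is a known technique in dynamics \cite{PM}. We know of no earlier proof of growth faster than $C^nn!$ for the complete series of a renormalizable theory.

The result has three limits. The photon mass is kept positive. We do not determine the exceptional set of dimensions, beyond showing that it contains $2$ and $3$. Finally, the theorem concerns fixed $\vep\ne0$. It does not decide the growth of the minimally subtracted beta function of a gauge theory, which remains open \cite{DDS}.

\medskip

Section~\ref{sect:setup} fixes the Feynman rules, recalls a lemma on substitutions and states the theorem. Section~\ref{sect:skeleton} constructs the series for $\re d<4$ and bounds it from above. Section~\ref{sect:minus2} solves the theory in dimension $-2$ and completes the proof. The last section treats bare coupling constants and subtraction schemes, and ends with a two-loop check.

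\section{From Dyson to Gevrey}\label{sect:setup}

\subsection{Preliminaries}

We consider Euclidean QED in Feynman gauge, with bare charge $e_0$, fermion mass $m>0$ and photon mass $M>0$. The propagators and the vertex are
$$
 \frac{-i\sla{p}+m}{p^2+m^2},\qquad \frac{\delta_{\mu\nu}}{p^2+M^2},\qquad -ie_0\gamma_\mu .
$$
We put $g_0:=e_0^2$ and normalize $\tr 1=1$. Each closed fermion loop carries a factor $-N$, with $N>0$ fixed. One electron corresponds to $N=4$.

The rules of DR are the usual ones \cite{Collins}. The trace of a product of Dirac matrices is the signed sum over their pairings, and $\delta_{\mu\mu}=d$. Denominators are exponentiated with Schwinger parameters. Loop momenta are integrated by
\begin{equation}\label{gauss}
 \int\prod_{i=1}^h\frac{d^dk_i}{(2\pi)^d}\;
 e^{-\sum A_{ij}k_i\cdot k_j-2\sum y_i\cdot k_i}
 =(4\pi)^{-hd/2}(\det A)^{-d/2}\,e^{\sum (A^{-1})_{ij}\,y_i\cdot y_j},
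\end{equation}
where $A$ is symmetric with positive definite real part. Numerators are obtained by differentiating \eqref{gauss} in $A$ and $y$. The remaining integrals converge absolutely for $\re d<0$, and amplitudes are defined elsewhere by analytic continuation.

For $\re d<0$ the standard identities hold, since they only use the Clifford relations and shifts of momenta. By Furry's theorem, loops with an odd number of vertices cancel, and we omit them. By the Ward identity, a fermion loop summed over the orderings of its vertices is transverse in each photon. Hence the inverse of the full photon propagator has the form
$$
 (q^2+M^2)\delta_{\mu\nu}+(q^2\delta_{\mu\nu}-q_\mu q_\nu)\Pi(q^2),
 \qquad \Pi(0)=:\sum_{n\ge1}\Pi_n(d)\,g_0^n .
$$
For instance,
\begin{equation}\label{oneloop}
 \Pi_1(d)=\frac N3\,(4\pi)^{-d/2}\,\Gamma(2-d/2)\,m^{d-4}.
\end{equation}
The square of the charge normalized at zero momentum is
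\begin{equation}\label{charge}
 G:=\frac{g_0}{1+\Pi(0)} .
\end{equation}
The inverse series $g_0=g^B(G)$, at fixed bare masses, is the bare coupling constant of Dyson's formula in this normalization.

\subsection{Gevrey series and a lemma on substitutions}

\begin{defn}
Let $s\ge0$. A series $\sum a_ng^n$ is $s$-Gevrey if $|a_n|\le C^{n+1}(n!)^s$ for some $C$.
\end{defn}

The Borel transform $\sum a_nz^n/n!$ has positive radius of convergence exactly when the series is $1$-Gevrey. We write $\ll$ for coefficientwise majorization. The following lemma is classical.

\begin{lem}\label{lem:gevrey}
Let $\Phi(g,x)=\sum_{k\ge0}\Phi_k(x)g^k$. Assume that the $\Phi_k$ are holomorphic on a fixed polydisc around $0\in\CC^r$ and bounded there by $C^{k+1}(k!)^s$.
\begin{enumerate}
\item If $x(g)$ is $s$-Gevrey and $x(0)=0$, then $\Phi(g,x(g))$ is $s$-Gevrey.
\item Let $r=1$ and $\Phi_0=0$. The solution of $x=\Phi(g,x)$ is $s$-Gevrey, with a constant depending only on $C$ and the disc. The same holds for a series $x\ll\Phi(g,x)$ with $x(0)=0$, if $x$ and $\Phi$ have nonnegative coefficients.
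\end{enumerate}
\end{lem}

\begin{proof}
By Cauchy's estimates, the coefficient of $g^kx^\beta$ in $\Phi$ is at most $(k!)^s$ times that of a convergent series $\Psi$ with nonnegative coefficients. Suppose that $|x_l|\le(l!)^sy_l$ for all $l$. Since $k!\,n_1!\cdots n_j!\le n!$ when $k+n_1+\dots+n_j=n$, we get
$$
 \big|[g^n]\Phi(g,x(g))\big|\le(n!)^s\,[g^n]\Psi(g,y(g)).
$$
For (1), take $y$ convergent. For (2), we may assume $\Psi(0,\cdot)=0$. Let $y$ solve $y=\Psi(g,y)$. It converges by the implicit function theorem, and $|x_n|\le(n!)^sy_n$ follows by induction.
\end{proof}

In particular, $s$-Gevrey series are stable under products, reciprocals, exponentials, composition and compositional inversion. For the last two, write the inner series as $g(1+x)$.

\subsection{The growth of the vacuum polarization}

A polar set is a subset of $\CC$ of logarithmic capacity zero. It meets $\RR$ in a set of Lebesgue measure zero.

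\begin{thm}\label{thm:main}
Fix $m,M,N>0$. The functions $\Pi_n$ are holomorphic on $\mathbb H:=\{\re d<4\}$ and have the following properties.
\begin{enumerate}
\item For every compact $K\subset\mathbb H$ there is $C$ such that $|\Pi_n(d)|\le C^n(n!)^3$ for all $d\in K$ and $n\ge1$.
\item For every compact interval $I\subset(-\infty,4)$ of positive length there is $c>0$ such that $\max_{d\in I}|\Pi_n(d)|\ge c^n(n!)^3$ for all $n\ge1$.
\item There is a polar set $P$ such that, for $d\in\mathbb H\setminus P$,
$$
 0<\limsup_{n\to\infty}\big(|\Pi_n(d)|/(n!)^3\big)^{1/n}<\infty .
$$
\item For $d=2$ and $d=3$ there is $C$ such that $|\Pi_n(d)|\le C^nn!$ for all $n\ge1$.
\end{enumerate}
\end{thm}

\section{The skeleton method}\label{sect:skeleton}

For $\re d<4$ only two-point subgraphs can diverge, and their form factors converge. We therefore expand in skeletons, and look for a class of dressed propagators that is stable under this expansion.

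Throughout this section $K\subset\mathbb H$ is compact. The masses may vary in small complex discs around their given values, and $\kappa>0$ is smaller than $\re m^2$ and $\re M^2$ on the closed discs. Constants $C$ may depend on these data and on $N$, but never on a graph.

\subsection{An algebra of form factors}

Let $\Sigma$ be the closed sector $|\arg a|\le\pi/6$, including $0$. Let $\cM$ be the convolution algebra of complex measures $u$ on $\Sigma$ with
$$
 \|u\|:=\int e^{\kappa\re a}\,|u|(da)<\infty .
$$
It is a Banach algebra. We use the same letter for a measure and for its transform
$$
 u(p^2):=\int e^{-ap^2}u(da),\qquad p^2\ge0.
$$
Convolution then becomes the pointwise product, and $|u(0)|\le\|u\|$. The functions $1/(p^2+m^2)$ and $p^2/(p^2+m^2)$ belong to $\cM$, and likewise with $M$ in place of $m$.

\begin{defn}
A skeleton is a one-particle irreducible (1PI) graph with two legs which has no proper 1PI subgraph with two legs. We decorate it by giving each edge $e$ a propagator
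\begin{equation}\label{dressed}
 \frac{-i\sla{p}\,u_e(p^2)+v_e(p^2)}{p^2+m^2}
 \qquad\text{or}\qquad
 \frac{\delta_{\mu\nu}\,w_e(p^2)}{p^2+M^2},
 \qquad u_e,v_e,w_e\in\cM,
\end{equation}
according to its type. Put $\|e\|:=\|u_e\|+\|v_e\|$, respectively $\|e\|:=\|w_e\|$. If the legs are photons of momentum $q$, the form factor of the skeleton is the coefficient of $q_\mu q_\nu$ in its amplitude. If they are fermions, its form factors are the coefficients of $\sla{q}$ and of $1$.
\end{defn}

A skeleton with $k$ loops has $2k$ vertices and $3k-1$ edges. We leave out its factor $g_0^k$.

\subsection{The estimate for one skeleton}

\begin{prop}\label{prop:skeleton}
Each form factor of a decorated skeleton $\Gamma$ with $k$ loops is the transform of an element of $\cM$. This element is multilinear in the decorations, and holomorphic in $d\in\mathbb H$ and in the masses. For $d\in K$ its norm is at most
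$$
 C^k(k!)^2\prod_e\|e\| .
$$
The form factor depends on the decorations only through their transforms. For $d=2$ and $d=3$ it is also the transform of a measure of norm at most $C^k\prod_e\|e\|$.
\end{prop}

\begin{proof}
\emph{Step 1: the traces.} For fermion legs, we extract the two form factors by taking the trace against $\gamma_\mu$ and against $1$. On each fermion edge, choose one of the two terms of the numerator. At most $4k$ Dirac matrices occur, so the expansion into pairings has at most
$$
 2^{2k}(4k-1)!!\le C^k(k!)^2
$$
terms. Contract all internal indices. Each term is a coefficient of modulus at most $C^k$, times a product of scalar products $p_e\cdot p_f$ over disjoint pairs of fermion edges, times a last factor. That factor is as follows.
\begin{itemize}
\item For photon legs it is $\delta_{\mu\nu}$, which we discard, or $p_e^\mu p_f^\nu$ for two further edges.
\item For the coefficient of $\sla{q}$ it is $p_e^\mu$ for one further edge.
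\item For the coefficient of $1$ it is $1$. In this case some fermion edge carries $v_e$, because the open line has an even number of vertices and an odd number of edges.
\end{itemize}
We fix one term. From now on $u_e$ denotes whichever decoration it carries on the edge $e$.

\smallskip
\emph{Step 2: the Gaussian integral.} Let $t_e>0$ be the Schwinger parameter of the denominator in \eqref{dressed}, and let $a_e\in\Sigma$ be the variable of $u_e$. Put
$$
 \alpha_e:=t_e+\re a_e,\qquad |\alpha|:=\sum_e\alpha_e .
$$
For each pair $\{e,f\}$ of Step 1, write
$$
 p_e\cdot p_f=-\frac1{2\sqrt{t_et_f}}\oint_{|z|=1/2}\frac{dz}{2\pi i\,z^2}\;
 e^{-2z\sqrt{t_et_f}\,p_e\cdot p_f}.
$$
This costs a factor $t_e^{-1/2}t_f^{-1/2}$. The exponent becomes $-\sum Q_{ef}\,p_e\cdot p_f$, with
$$
 Q=\diag(a_e)+T^{1/2}(1+Z)T^{1/2},\qquad T=\diag(t_e).
$$
Here $Z$ has one block $\left(\begin{smallmatrix}0&z\\ z&0\end{smallmatrix}\right)$ for each pair. The eigenvalues $1\pm z$ lie in $\Sigma$, and the eigenvectors are real. Hence $Q=H+iH'$ with $H,H'$ real symmetric and
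\begin{equation}\label{sector}
 \tfrac12\diag(\alpha_e)\le H\le\tfrac32\diag(\alpha_e),
 \qquad \pm H'\le H/\sqrt3 .
\end{equation}

Let $\cC$ be the complex cycle space of $\Gamma$, with an integral basis. Let $j$ be the complex unit flow between the two external vertices such that $c^{\mathsf T}Qj=0$ for all $c\in\cC$. Put $R:=j^{\mathsf T}Qj$. Formula \eqref{gauss} gives
$$
 (4\pi)^{-kd/2}\,(\det Q|_\cC)^{-d/2}\,e^{-Rq^2}.
$$
Each remaining factor $p_e^\mu$ is replaced by $j_eq^\mu$, up to terms proportional to $\delta_{\mu\nu}$.

Let $U(\alpha)=\det\big(\diag(\alpha_e)|_\cC\big)$. It is the sum, over spanning trees, of the product of the $\alpha_e$ outside the tree. By \eqref{sector}, the ratio $|\det Q|_\cC|/U(\alpha)$ lies between $C^{-k}$ and $C^k$, and the continuous argument of the determinant is at most $k\pi/6$ in modulus. Therefore
$$
 \big|(\det Q|_\cC)^{-d/2}\big|\le C^k\,U(\alpha)^{-\re d/2}.
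$$

Two unit flows differ by a cycle. So $R=\bar j^{\mathsf T}Qj=j_0^{\mathsf T}Qj$ for every real unit flow $j_0$. The first expression shows that $R\in\Sigma$ and $\re R=\bar j^{\mathsf T}Hj$. The second, with \eqref{sector}, gives
$$
 |R|\le\tfrac2{\sqrt3}\,(j_0^{\mathsf T}Hj_0)^{1/2}(\re R)^{1/2}.
$$
As $\Gamma$ is 1PI, two edge-disjoint paths join its external vertices. Let $j_0$ carry $1/2$ along each of them. Then
\begin{equation}\label{resistance}
 \re R\le\tfrac43\,j_0^{\mathsf T}Hj_0\le\tfrac12|\alpha|,
 \qquad |j_e|^2\le\frac{2\re R}{\alpha_e}\le\frac{|\alpha|}{t_e}.
\end{equation}

Our term is thus the transform of a measure on $\Sigma$, namely the image under $R$ of an explicit measure in the variables $t,a,z$. We now bound its norm. An edge carrying $v_e$ produces no factor $t_e^{-1/2}$. We insert one, at the price of $t_e^{1/2}\le(1+\alpha_e)^{1/2}$. For the coefficient of $1$, we use $t_e^{1/2}\le|\alpha|^{1/2}$ instead on one such edge. With \eqref{resistance}, the norm is at most
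\begin{equation}\label{positive}
 C^k\int U(\alpha)^{-\re d/2}\,|\alpha|^{\eta}
 \prod_e(1+\alpha_e)^{1/2}e^{\kappa\alpha_e/2}\,\rho_e(d\alpha_e).
\end{equation}
Here $\eta=1$ for photon legs and $\eta=1/2$ for fermion legs. Put $\lambda_e=1/2$ on fermion edges and $\lambda_e=1$ on photon edges. The measure $\rho_e$ is the image under $t+\re a$ of $t^{\lambda_e-1}e^{-t\re m^2}dt\,|u_e|(da)$, with $M$ in place of $m$ on photon edges. It satisfies
\begin{equation}\label{rho}
 \rho_e([0,x])\le2x^{\lambda_e}\|u_e\|,\qquad
 \int e^{\kappa\alpha}\rho_e(d\alpha)\le C\|u_e\| .
\end{equation}

\smallskip
\emph{Step 3: power counting.} Choose $d_0\in(0,4)$ with $\re d\le d_0$ on $K$, and put $\delta:=(4-d_0)/8$. For a set $\gamma$ of edges with $L(\gamma)$ loops, let
$$
 \omega(\gamma):=\sum_{e\in\gamma}\lambda_e-\frac{d_0}2L(\gamma),
$$
increased by $\eta$ when $\gamma=\Gamma$. We claim that
\begin{equation}\label{power}
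 \omega(\gamma)\ge\delta|\gamma| .
\end{equation}
For $\gamma=\Gamma$ one finds $\omega=4\delta k$, which suffices. For proper $\gamma$, both sides are additive over the bridges and the 1PI components, and a bridge contributes $\lambda_e\ge\delta$. Consider a 1PI component with $L\ge1$ loops, $n_\psi$ fermion legs and $n_A$ photon legs. Counting half-edges gives
$$
 \omega=\sigma+4\delta L,\qquad \sigma:=\tfrac34n_\psi+\tfrac12n_A-2,
 \qquad |\gamma|=3L+n_\psi+n_A-3 .
$$
The number $n_\psi$ is even. If it is zero, the component consists of whole fermion loops, so $n_A$ is even and positive. Components with two legs are excluded. Hence $\sigma\ge0$ and $|\gamma|\le4L+2\sigma$, which proves \eqref{power}.

Since $U(\alpha)\le\prod(1+\alpha_e)$, we have $U^{-\re d/2}\le U^{-d_0/2}\prod(1+\alpha_e)^C$. Split \eqref{positive} according to integers $i_e\ge0$: put $i_e=0$ if $\alpha_e>1/2$, and otherwise require $2^{-i_e-1}<\alpha_e\le2^{-i_e}$. For $l\ge1$ let $\gamma_l:=\{e: i_e\ge l\}$. These sets are nested, so some spanning tree contains a maximal forest of each of them. This gives the first of the bounds
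$$
 U(\alpha)\ge2^{-k}\prod_{l\ge1}2^{-L(\gamma_l)},\qquad
 |\alpha|\le3k\,2^{-\min_e i_e}\prod_e(1+\alpha_e).
$$
The second is immediate. By \eqref{rho} and \eqref{power}, the piece labelled by $(i_e)$ is at most
$$
 C^k\prod_e\|u_e\|\prod_{l\ge1}2^{-\omega(\gamma_l)}
 \le C^k\prod_e\|u_e\|\,2^{-\delta i_e}.
$$
Summing over the $i_e$ bounds \eqref{positive} by $C^k\prod_e\|u_e\|$. Together with Step 1 this is the stated estimate. Holomorphy follows by dominated convergence.

\smallskip
\emph{Step 4: dependence on the transforms.} Fix all variables except one $a_e$. The real part of $Q$ remains positive definite for $\re a_e>-t_e/2$. The determinant is affine in $a_e$, and $R$ and the $j_f$ are quotients of affine functions by it. So the integrand $\Phi(a_e)$ is holomorphic and polynomially bounded for $\re a_e\ge-t_e/4$. Laplace inversion gives
$$
 \Phi(a)=(a+t_e)^n\int_0^\infty e^{-ax}\varphi(x)\,dx
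$$
for some $n$ and some exponentially decreasing $\varphi$. Hence $\int\Phi\,du_e=\int\varphi(x)(t_e-\partial_x)^nu_e(x)\,dx$, which involves only the transform of $u_e$.

\smallskip
\emph{Step 5: integer dimension.} Let $d\in\{2,3\}$. At fixed $t$ and $a$, formula \eqref{gauss} is then an ordinary integral, and the trace is the scalar part in the Clifford algebra of $\RR^d$. Evaluate a trace from left to right, using
$$
 (x_1\wedge\dots\wedge x_l)\,x=x_1\wedge\dots\wedge x_l\wedge x
 +\sum_{i=1}^l\pm(x_i\cdot x)\,x_1\wedge\dots\widehat{x_i}\dots\wedge x_l .
$$
Wedge products of more than $d$ vectors vanish. Each step thus creates at most $d+1$ terms, and Step 1 needs only $C^k$ pairings. As $d\ge2$, the tensors $\delta_{\mu\nu}$ and $q_\mu q_\nu$ are independent, so the form factors are unchanged. Steps 2 and 3 apply to each of the retained terms.
\end{proof}

\subsection{Dyson's equations as a recursion}

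\begin{prop}\label{prop:upper}
The $\Pi_n$ are holomorphic in $d\in\mathbb H$ and in the masses. Assertions (1) and (4) of Theorem~\ref{thm:main} hold.
\end{prop}

\begin{proof}
Assume first that $\re d<0$. Write $\Pi$ as a sum over graphs without photon self-energy insertions, with full photon propagators on the internal lines. This class of graphs is stable under reordering the vertices of a fermion loop. By the Ward identity we may therefore drop the $p_\mu p_\nu$ part of the full propagator, and keep
$$
 \frac{\delta_{\mu\nu}}{p^2(1+\Pi)+M^2}.
$$
Let $i\sla{p}\,(1+A)+m+B$ be the inverse fermion propagator computed with this photon line. The two dressed propagators have the form \eqref{dressed}, with
\begin{equation}\label{uvw}
 u=\frac{1+A}{1+X},\qquad v=\frac{m+B}{1+X},\qquad
 w=\Big(1+\frac{p^2\,\Pi}{p^2+M^2}\Big)^{-1},
\end{equation}
where
$$
 X:=\frac{(2A+A^2)p^2+2mB+B^2}{p^2+m^2}.
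$$
By the skeleton expansion \cite{Dyson49}, each of $A$, $B$, $\Pi$ is, up to a constant phase, the sum over skeletons of $g_0^k$ times a form factor decorated by \eqref{uvw}.

These equations determine $A,B,\Pi\in g_0\cM[[g_0]]$ order by order. By Proposition~\ref{prop:skeleton}, they do so for all $d\in\mathbb H$, and holomorphically. This provides the analytic continuation.

Let $x(g_0)$ be the series whose $n$th coefficient is the sum of the norms of the $n$th coefficients of $A$, $B$ and $\Pi$. By \eqref{uvw}, the series of norms of $u$, $v$ and $w$ are majorized by $C/(1-Cx)$. There are at most $C^kk!$ skeletons with $k$ loops: once the fermion lines are drawn, it remains to pair their vertices by photons. Hence
$$
 x\ll\sum_{k\ge1}(k!)^3\,(Cg_0)^k\,(1-Cx)^{-3k},
$$
uniformly on $K$. Lemma~\ref{lem:gevrey} gives (1). For $d=2,3$ we use the last assertion of Proposition~\ref{prop:skeleton}. It replaces $(k!)^3$ by $k!$ and gives (4).
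\end{proof}

\section{From dimension $-2$ to almost every dimension}\label{sect:minus2}

\subsection{The Heisenberg--Euler vertices}

Let $F$ be a real antisymmetric matrix with eigenvalues $\pm if_1,\pm if_2,\dots$. Put
$$
 s_j:=\sum_if_i^{2j}=\tfrac12(-1)^j\operatorname{Tr}F^{2j},
$$
so that $s_1=\frac12F_{\mu\nu}F_{\mu\nu}$. The one-loop Lagrangian in the constant field $F$ is \cite{Schwinger}
\begin{equation}\label{EH}
 \cL(F)=\frac N2\int_0^\infty\frac{dT}T\,e^{-m^2T}(4\pi T)^{-d/2}
 \prod_i\frac{Te_0f_i}{\tanh(Te_0f_i)} .
\end{equation}
The logarithm of the product is a linear series in the $s_j$. We regard $\cL$ as a formal series in independent variables $s_1,s_2,\dots$, and as such it is defined for $\re d<0$. Its quadratic part is $\frac12g_0\Pi_1s_1$, in agreement with \eqref{oneloop}.

Let $V_\ell$ be the $\ell$-photon vertex of the one-loop effective action, that is, a fermion loop summed over all orderings. Its arguments are momenta $k_i$ of sum zero and polarizations $\xi_i$. The next lemma is the classical low-energy theorem; we check that it holds in DR.

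\begin{lem}\label{lem:EH}
The Taylor expansion of $V_\ell$ in the momenta has no term of degree less than $\ell$. Its term of degree $\ell$ is the multilinear part of $\cL(F_1+\dots+F_\ell)$, where $F_i=i\,k_i\wedge\xi_i$.
\end{lem}

\begin{proof}
Eliminate $k_\ell$, and consider one monomial in the scalar products, of degree $j$ in the momenta. On both sides its coefficient is
$$
 (4\pi)^{-d/2}\,\Gamma(1-d/2)\,m^{d-\ell-j}
$$
times a polynomial in $d$. It suffices to compare these polynomials at large even integers $d$, where the monomials are independent.

Differentiate enough times in $m^2$. The displayed factor becomes finite and nonzero, and the loop integral converges in the ordinary sense. It is then computed by the corresponding derivative of
$$
 \frac N2\int_0^\infty\frac{dT}T\,e^{-m^2T}\operatorname{Tr}e^{T\mathcal D^2},
$$
where $\mathcal D$ is the Dirac operator. The heat coefficients of $\mathcal D^2$ are integrals of universal polynomials in $F$ and its derivatives \cite{Gilkey}. So each photon brings at least one momentum. The terms without derivatives of $F$ are determined by constant fields, hence by \eqref{EH}.
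\end{proof}

\subsection{A closed formula to all orders}

Define the tangent numbers $\theta_n$ by $\tan z=\sum_{n\ge0}\theta_nz^{2n+1}/(2n+1)!$. Thus $\theta_1=2$, $\theta_2=16$, $\theta_3=272$.

\begin{prop}\label{prop:exact}
For every $n\ge1$,
\begin{equation}\label{exact}
 \Pi_n(-2)=\frac N3\;\frac{(2\pi)^n}{M^{2n-2}\,m^{4n+2}}\;\frac{(2n)!}{(n-1)!}\;\theta_n .
\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1: Grassmann momenta.} Take the trace over the two external indices. This gives $(d-1)q^2\Pi(q^2)$, and $d-1\ne0$. After all contractions, the integrand of each graph is a function of scalar products alone.

Represent each independent momentum $k$, including $q$, by two Grassmann generators $k,\bar k$. Put $k\cdot k':=\frac12(\bar kk'+\bar k'k)$. Normalize the Berezin integral by $\int e^{-\alpha\,k\cdot k}=4\pi\alpha$. Berezin integration of Gaussians then reproduces \eqref{gauss} at $d=-2$. The same follows for numerators by differentiation, and for propagators by integration over the Schwinger parameters. So at $d=-2$ the amplitude is the Berezin integral of the Taylor expansion of the integrand. The coefficient of $q\cdot q$, which is all we need, is not lost.

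\smallskip
\emph{Step 2: only one fermion loop contributes.} Consider the graphs with $r$ fermion loops and $b$ internal photons. Integrate first over the momentum running around each fermion loop, and sum over orderings. The loops become vertices $V_\ell$, and $h=b-r+1$ loop momenta remain.

By Lemma~\ref{lem:EH}, the integrand vanishes to order at least $2b+2$ in these momenta and $q$. The Berezin integral selects degree $2h$ in the loop momenta, and we want degree $2$ in $q$. This forces $r=1$. It also forces us to keep only the leading term of the vertex, and to replace each photon denominator by $M^2$.

The leading term is bilinear in the momentum of each internal photon. At $d=-2$ we have $\int k_\mu k_\nu/M^2=2\pi\delta_{\mu\nu}/M^2$. Each internal photon therefore acts as the contraction
$$
 \langle F_{\mu\nu}F_{\rho\sigma}\rangle
 =\tau\,(\delta_{\mu\rho}\delta_{\nu\sigma}-\delta_{\mu\sigma}\delta_{\nu\rho}),
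 \qquad \tau:=\frac{4\pi}{M^2}.
$$
Let $\Delta:=\sum_{\mu<\nu}\partial^2/\partial F_{\mu\nu}^2$, with closed index loops given the value $d$. By Wick's theorem, at $d=-2$,
\begin{equation}\label{wick}
 \tfrac12\,\Pi(0)\,s_1=\text{the quadratic part of } e^{\tau\Delta/2}\cL .
\end{equation}

\smallskip
\emph{Step 3: the Laplacian.} For even positive $d$, the radial part of $\Delta$ is
$$
 \sum_i\partial_i^2+\sum_{i\ne l}\frac{4f_i}{f_i^2-f_l^2}\,\partial_i .
$$
With $s_0:=d/2$, this gives
\begin{equation}\label{laplace}
 \Delta s_j=4j\sum_{i=0}^{j-1}s_is_{j-1-i}-2j\,s_{j-1},
 \qquad \nabla s_i\cdot\nabla s_j=4ij\,s_{i+j-1}.
\end{equation}
These formulas determine $\Delta$ on polynomials in the $s_j$. They are polynomial in $d$, so they hold for all $d$.

At $d=-2$ we have $s_0=-1$. Substitute $s_j\mapsto-x^{2j}$ for all $j\ge0$. The right-hand sides of \eqref{laplace} become $2j(2j+1)x^{2j-2}$ and $-4ij\,x^{2i+2j-2}$. Hence the substitution carries $\Delta$ to $-\Delta_3$, where
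$$
 \Delta_3:=\partial_x^2+\frac2x\,\partial_x .
$$It carries the product in \eqref{EH} to $\tanh(Te_0x)/(Te_0x)$. Integrating over $T$, the term of order $g_0^n$ of $\cL$ becomes
$$
 2\pi N\,(-1)^n\,\frac{\theta_n}{(2n+1)!}\,\frac{(2n)!}{m^{4n+2}}\;x^{2n}.
$$
Finally $\Delta_3^{\,n-1}x^{2n}=\frac16(2n+1)!\,x^2$, so the coefficient of $x^2$ in $e^{-\tau\Delta_3/2}x^{2n}$ is
$$
 \Big(-\frac\tau2\Big)^{n-1}\frac{(2n+1)!}{6\,(n-1)!}.
$$
The left-hand side of \eqref{wick} becomes $-\frac12\Pi(0)x^2$. Comparing coefficients gives \eqref{exact}.
\end{proof}

The partial fraction expansion of the tangent gives $\theta_n\ge2(2/\pi)^{2n+2}(2n+1)!$. Since $(2n)!\ge(n!)^2$, there is $c_0>0$ such that
\begin{equation}\label{lower}
 \Pi_n(-2)\ge c_0^{\,n}(n!)^3\qquad(n\ge1).
\end{equation}

\subsection{Propagation in the dimension}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assertions (1) and (4) are in Proposition~\ref{prop:upper}. Put
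$$
 u_n(d):=\frac1n\log\frac{|\Pi_n(d)|}{(n!)^3}.
$$
These functions are subharmonic on $\mathbb H$. By (1) they are locally uniformly bounded above. By \eqref{lower}, $u_n(-2)\ge\log c_0$.

For (2) we may assume $-2\notin I$. Choose an open rectangle $\Omega$, relatively compact in $\mathbb H$, that contains $I$ and $-2$. Let $w>0$ be the harmonic measure of $I$ in $\Omega\setminus I$, seen from $-2$. The two-constants theorem gives
$$
 \log c_0\le w\max_Iu_n+(1-w)\sup_\Omega u_n .
$$
So $\max_Iu_n$ is bounded below independently of $n$.

For (3) we use two facts from \cite[Sections 3.4 and 3.5]{Ransford}. First, if subharmonic functions $u_n$ are locally uniformly bounded above, then the upper semicontinuous regularization $u^*$ of $u:=\limsup u_n$ is subharmonic, and equals $u$ outside a polar set. Second, a subharmonic function on a domain is either identically $-\infty$ or finite outside a polar set. Here $u^*(-2)\ge u(-2)\ge\log c_0$. Hence $u$ is finite outside a polar set, which is (3).
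\end{proof}

\section{On bare coupling constants and subtraction schemes}\label{sect:schemes}

In this section $d=4-\vep$ is a fixed point of $\mathbb H\setminus P$. By Theorem~\ref{thm:main}, the series $\Pi(0)$ is $3$-Gevrey, and is not $s$-Gevrey for any $s<3$.

\subsection{The bare coupling constant}

\begin{cor}
The bare coupling constant $g^B(G)$ and the beta function
$$
 \beta(G):=-\vep\,g_0\,\frac{\partial G}{\partial g_0}
$$
of the normalization \eqref{charge} are $3$-Gevrey series in $G$. Neither is $s$-Gevrey for any $s<3$. In particular, their Borel transforms have radius of convergence zero.
\end{cor}

\begin{proof}
By \eqref{charge} and Lemma~\ref{lem:gevrey}, $\Pi(0)$ is $s$-Gevrey if and only if $g^B$ is. The relation $\frac{d}{dG}\log g^B=-\vep/\beta$ shows the same for $g^B$ and $\beta$.
\end{proof}

\subsection{Arbitrary mass-independent schemes}

One might hope that the counterterms absorb the growth, leaving a renormalized series with a Borel transform. We show that they do not.

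Set the unit of mass to $1$. By a mass-independent scheme we mean any pair of series $Z,Z_m\in1+g\,\CC[[g]]$ which do not depend on the masses. They may depend on $\vep$ in any way. The bare parameters and the renormalized vacuum polarization at zero momentum are given by
$$
 g_0=g/Z,\qquad m_0=Z_m\,m_R,\qquad M_0=Z^{-1/2}M_R,\qquad
 1+\Pi_R=Z\,\big(1+\Pi(0)\big),
$$
where $\Pi(0)$ is evaluated at $(g_0,m_0,M_0)$. Minimal subtraction is of this form. So is every variant with further mass-independent subtractions that respects the Ward identity, whether or not its projector is Rota--Baxter.

\begin{cor}\label{cor:schemes}
Let $s<3$. There is no mass-independent scheme in which $\Pi_R$ is an $s$-Gevrey series in $g$, uniformly for $(m_R,M_R)$ in a complex neighbourhood of $(m,M)$.
\end{cor}

\begin{proof}
Suppose that there is one. Put $W:=(1+\Pi_R)/g$, which equals $1/G$. Let
$$
 E:=m_R\partial_{m_R},\quad E':=M_R\partial_{M_R},\quad
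 \zeta:=g\partial_g\log Z,\quad \zeta_m:=g\partial_g\log Z_m .
$$
The operators $E$ and $E'$ are also the Euler operators of the bare masses. As $\Pi_n$ is homogeneous of degree $-n\vep$ in the masses,
$$
 (\vep g_0\partial_{g_0}+E+E'+\vep)W=0 .
$$
The chain rule gives $(1-\zeta)g_0\partial_{g_0}=g\partial_g-\zeta_mE+\frac12\zeta E'$. Eliminating $g_0\partial_{g_0}$, we obtain
\begin{equation}\label{CS}
 \frac\zeta g\,X+\zeta_m\,Y=(\vep g\partial_g+E+E'+\vep)W,
\end{equation}
where
$$
 X:=g\big(E+(1-\tfrac\vep2)E'+\vep\big)W=\vep+O(g),\qquad
 Y:=\vep EW=-\vep^2\,\Pi_1+O(g).
$$
Here $\Pi_1$ is evaluated at $m_R$. The right-hand side of \eqref{CS} has no term in $1/g$. By the hypothesis and Cauchy's estimates, it is an $s$-Gevrey series, and so are $X$ and $Y$.

Evaluate \eqref{CS} at two values of $m_R$ near $m$ at which $\Pi_1$ differs; they exist by \eqref{oneloop}. This is a linear system for $\zeta/g$ and $\zeta_m$ whose determinant is nonzero at $g=0$. Hence $\zeta$ and $\zeta_m$ are $s$-Gevrey, and so are $Z$ and $Z_m$.

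Now fix the bare masses to be $(m,M)$, so that $m_R=m/Z_m$ and $M_R=Z^{1/2}M$. Express $g$ as a series in $g_0$. By Lemma~\ref{lem:gevrey}, the series $1+\Pi(0)=(1+\Pi_R)/Z$ is $s$-Gevrey in $g_0$. This contradicts $d\notin P$.
\end{proof}

\subsection{A two-loop calculation}

We close with two checks of formula \eqref{exact}. For $n=1$ it gives $8\pi N/(3m^6)$, which is the value of \eqref{oneloop} at $d=-2$.

For $n=2$ we can keep $d$ general until the end. Since $\log(z\coth z)=\frac13z^2-\frac7{90}z^4+\cdots$, the quartic part of the product in \eqref{EH} is $(Te_0)^4\big(\frac1{18}s_1^2-\frac7{90}s_2\big)$. From \eqref{laplace},
$$
 \Delta\Big(\frac{s_1^2}{18}-\frac{7s_2}{90}\Big)=\frac{5d^2-33d+34}{45}\;s_1 .
$$
The polynomial $5d^2-33d+34$ is the one that appears in the known two-loop value of $\Pi(0)$ for a massless photon \cite{Grozin}. At $d=-2$ the fraction equals $8/3$, and \eqref{wick} gives
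$$
 \Pi_2(-2)=\tau\cdot\frac N2\cdot\frac{4\pi\cdot4!}{m^{10}}\cdot\frac83
 =\frac{512\,\pi^2N}{M^2m^{10}},
$$
in agreement with \eqref{exact}.

\end{document}
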